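# Empirical Bayes posterior contraction without a prior decomposition or a penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Gao proved contraction rates for empirical Bayes posteriors under two structural assumptions: all priors in the family are mixtures of the same countably many measures, and the weighted mixing probabilities penalize complexity. We remove the first assumption in general dominated models. We remove the second, together with all testing and sieve conditions, for heavy-tailed priors in Gaussian regression with an arbitrary design. Unpenalized marginal maximum likelihood then attains the sparse prediction rate $s\log p$ with a sufficiently heavy Student slab, and $s\log^2p$ with the Cauchy slab or the horseshoe. For the Cauchy slab we prove that $s\log^2p$ is sharp.

## 1. Known results and what is new

We observe $Y\sim P^*$. The model has densities $p_\theta$, and $P^*$ has density $p^*$, with respect to a measure $\nu$. Given priors $(\Pi_\lambda)_{\lambda\in\Lambda}$ and a weight $w\ge0$, put $M_\lambda=\int p_\theta\,d\Pi_\lambda$. Let $\hat\lambda$ be any selector, possibly randomized, with
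$$w(\hat\lambda)M_{\hat\lambda}(Y)\ge\tfrac12\sup_\lambda w(\lambda)M_\lambda(Y).$$
The empirical Bayes posterior is $\Pi_{\hat\lambda}(\cdot\mid Y)$. The case $w\equiv1$ includes the ordinary, unpenalized marginal maximum likelihood estimator (MMLE). We write $L(\theta)\ge0$ for a loss and $D_\rho(\theta)$ for the Rényi divergence $D_\rho(P^*\|P_\theta)$, with $\rho>1$.

### The theorems of Zhang and Gao

Theorem 3.1 of [1] treats countable $\Lambda$ under the classical prior mass, testing and sieve conditions.

Their general result, Theorem 4.1, assumes a *prior decomposition* $\Pi_\lambda=\sum_Z\nu_\lambda(Z)\Gamma_Z$. Here the countably many probability measures $\Gamma_Z$, supported on sets $\Theta_Z$, do not depend on $\lambda$. Put $\gamma(Z)=\sup_\lambda w(\lambda)\nu_\lambda(Z)$. They assume that the truth lies in $\Theta_{Z^*}$, that $\epsilon_*=\epsilon(Z^*)\ge1$, and that the following hold for some $\lambda^*$, some positive function $\delta$, all $Z$ and all $\epsilon\ge\epsilon_*$.

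* **(Z1)** One test $\phi$ satisfies $P^*\phi\le e^{-C_1\epsilon_*^2}$, and $P_\theta(1-\phi)\le e^{-C_0\epsilon^2+C_2(\epsilon(Z)^2+\epsilon_*^2)}$ whenever $\theta\in\Theta_Z$ and $L(\theta)\ge\epsilon^2$.
* **(Z2)** $\sum_Z\gamma(Z)\delta(Z)e^{2C_2\epsilon(Z)^2}\le w(\lambda^*)\nu_{\lambda^*}(Z^*)\delta(Z^*)e^{C_4\epsilon_*^2}$.
* **(Z3)** $\Gamma_Z(L\le\epsilon^2)/\Gamma_{Z^*}(D_\rho\le C_3\epsilon_*^2)\le\frac{\delta(Z)}{\delta(Z^*)}e^{C_5\epsilon^2+C_2(\epsilon(Z)^2+\epsilon_*^2)}$.

If $C_0>2C_5$, they conclude that $P^*\Pi_{\hat\lambda}(L>M\epsilon_*^2\mid Y)\le4e^{-c\epsilon_*^2}$ for constants $M,c>0$.

For $s$-sparse regression with $p$ variables, they obtain the rate $s\log p$ under a compatibility condition and a very strong Beta penalty. The penalty is essential to their argument. With $w\equiv1$, the spike-and-slab prior has $\sum_{|S|=k}\gamma(S)\ge1/(p+1)$ for every $k$, so large supports are not downweighted.

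### Other results

**General theory.** Donnet, Rivoirard, Rousseau and Scricciolo [2] and Rousseau and Szabó [3] allow mutually singular priors, but assume tests against locally maximized likelihoods. The theory in [3] covers $w\equiv1$, given sieves and entropy bounds for each $\lambda$. Ohn, Fan, Jun and Lin [4] replace the decomposition by a Rényi-type entropy condition on the priors. Their theory concerns tempered and Gibbs posteriors and excludes the ordinary likelihood.

**The unpenalized MMLE with sparse priors.** The contraction rates I know of are for the identity design. Following Johnstone and Silverman [5], Castillo and Mismer [6] proved that the Cauchy slab gives the minimax rate for $s\gtrsim\log^2p$, whereas the Laplace slab does not. The horseshoe is treated in [7]. For regression designs, [8, 9] study the different problem of estimating the distribution of the coefficients.

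**Fixed heavy-tailed priors.** Song and Liang [10] obtain the prediction rate $s\log p$ without eigenvalue conditions. They require each coefficient to be negligible with prior probability at least $1-p^{-1-u}$, for some $u>0$. Agapiou and Castillo [11] point out that sieve arguments seem out of reach for heavy-tailed series priors, and use tempered posteriors beyond sequence models.

### New results

1. **No decomposition.** Theorem 1 applies to arbitrary prior families and implies both theorems of [1]. Corollary 2 extends their Theorem 3.1 to continuous, possibly mutually singular families, using only ordinary tests.
2. **No penalty, test or sieve.** Theorem 3 shows that prior mass alone gives contraction for a large class of infinite-variance priors in Gaussian regression. The design and the true mean are arbitrary, and no compactness or continuity in $\lambda$ is needed.
3. **Sparse regression.** Corollary 4 gives sparsity oracle inequalities for the unpenalized MMLE posterior, with no design condition beyond normalization.
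4. **Sharpness.** Theorem 5 shows that the extra logarithm for the Cauchy slab is real, so the theorem of [6] does not extend to correlated designs. It also shows that Theorem 3 fails for every tail index above two.

### Conventions

Spaces are standard Borel and maps are jointly measurable. Set-valued maps have analytic graphs, so the suprema below are universally measurable.

We use Gaussian concentration in two forms. Let $\xi$ be a standard Gaussian vector. If $G$ is $\delta$-Lipschitz, then $Ee^{t(G(\xi)-EG(\xi))}\le e^{t^2\delta^2/2}$. If $Q$ is an orthogonal projection of rank at most $k$, then $P(\|Q\xi\|>\sqrt k+x)\le e^{-x^2/2}$ for $x\ge0$.

## 2. The general theorem

Let $R$ be any real number satisfying the prior mass condition
$$\sup_\lambda\ w(\lambda)\int e^{-D_\rho(\theta)}\,d\Pi_\lambda(\theta)\ \ge\ e^{-R}.\tag{1}$$

A **cover** of a Borel set $B\subset\Theta$ consists of a $\sigma$-finite measure space $(\Omega,\mu)$ and sets $F_\omega\subset B$, possibly empty, such that
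$$w(\lambda)\Pi_\lambda(A)\le\mu\{\omega:F_\omega\cap A\ne\emptyset\}\qquad\text{for all }\lambda\text{ and all Borel }A\subset B.\tag{2}$$
A prior decomposition gives a cover by singletons. A coupling of the priors, as used in [2, 3, 12], gives a cover by the trajectories of the coupling. Section 5 combines the two mechanisms.

**Theorem 1.** For a test $\phi$, put
$$\beta(\theta)=P_\theta(1-\phi),\qquad\Delta(F)=\int(1-\phi)\sup_{\theta\in F}p_\theta\,d\nu,\qquad \Delta(\emptyset)=0.$$
For every cover of $B$ and every $u>0$,
$$P^*\Pi_{\hat\lambda}(B\mid Y)\le P^*\phi+e^{-(\rho-1)u}+2e^{R+u}\int\Delta(F_\omega)\,d\mu(\omega).\tag{3}$$
Moreover, the ordinary type II error $\beta$ controls $\Delta$ as follows.

**(a)** $\Delta(\{\theta\})=\beta(\theta)$.

**(b)** Suppose that $t\mapsto p_{\theta_t}(y)$ is positive and $C^1$ on $[0,1]^d$ for each $y$. Let $\chi:[0,1]^d\to[0,1]$ be Lipschitz, and let $F\subset\{\theta_t:\chi(t)=1\}$. Then
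$$\Delta(F)^2\le C_d\int P_{\theta_t}\big(1+|\nabla\chi|+|\nabla_t\log p_{\theta_t}|\big)^{2d+2}dt\ \int_{\chi>0}\beta(\theta_t)\,dt .$$

**(c)** If $P_\theta=N(\theta,I_n)$, then every nonempty $F$ with $\mathrm{Sh}(F):=\int\sup_Fp_\theta<\infty$ satisfies
$$\Delta(F)\le(3\,\mathrm{Sh}(F))^{10}\,\sup_F\sqrt\beta .$$

The quantity $\mathrm{Sh}(F)$ is the Shtarkov integral, whose geometry is studied by Mourtada [13]. Taking $\phi=0$ shows that the factor in (c) is optimal up to its power. The Sobolev argument for (b) is in the tradition of Ibragimov and Has'minskii [14].

**Proof.** Put $I_\lambda=\int e^{-D_\rho}d\Pi_\lambda$. When $I_\lambda>0$, let $Q_\lambda=e^{-D_\rho}\Pi_\lambda/I_\lambda$. Then
$$M_\lambda/p^*\ge I_\lambda\int e^{D_\rho(\theta)}(p_\theta/p^*)\,dQ_\lambda .$$
Since $P^*(p_\theta/p^*)^{1-\rho}=e^{(\rho-1)D_\rho(\theta)}$, Jensen's inequality gives $P^*(M_\lambda/p^*)^{1-\rho}\le I_\lambda^{1-\rho}$. Hence $\mathcal E=\sup_\lambda w(\lambda)M_\lambda/p^*$ satisfies $P^*\mathcal E^{1-\rho}\le e^{(\rho-1)R}$. By Markov's inequality,
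$$P^*(\mathcal E\le e^{-R-u})\le e^{-(\rho-1)u}.$$

Apply (2) to the level sets of $\theta\mapsto p_\theta(y)1_B(\theta)$ and integrate over the level. This gives, for all $\lambda$ and $y$,
$$w(\lambda)\int_Bp_\theta(y)\,d\Pi_\lambda\le\int\sup_{F_\omega}p_\theta(y)\,d\mu .$$
On $\{\mathcal E>e^{-R-u}\}$ we therefore have $\Pi_{\hat\lambda}(B\mid Y)\le2e^{R+u}\int\sup_{F_\omega}(p_\theta/p^*)\,d\mu$. Multiplying by $1-\phi$ and taking expectations proves (3). Part (a) is immediate.

For (b), let $q=d+1$. Morrey's inequality states that $\sup|h|^q\le C_d\int(|h|+|\nabla h|)^q$ for Lipschitz $h$ on the cube. With $h=\chi\,p_{\theta_t}(y)^{1/q}$ it gives
$$\sup_Fp_\theta(y)\le C_d\int_{\chi>0}p_{\theta_t}(y)\big(1+|\nabla\chi|+|\nabla_t\log p_{\theta_t}(y)|\big)^q\,dt .$$
Multiply by $1-\phi$, integrate in $y$, and apply Cauchy–Schwarz.

For (c), write $\mathsf S=\mathrm{Sh}(F)\ge1$ and $\delta^2=8\log(3\mathsf S)$. Suppose $F$ contains $N=\lfloor2\mathsf S\rfloor+1\le3\mathsf S$ points at mutual distance at least $\delta$. Under each of them, its own Voronoi cell has probability at least $1-\frac N2e^{-\delta^2/8}\ge\frac12$. Thus $\mathsf S\ge N/2>\mathsf S$, a contradiction. Hence $F$ is the union of at most $2\mathsf S$ sets $F_i=\{\theta\in F:\|\theta-\theta_i\|\le\delta\}$ with $\theta_i\in F$.

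The function
$$G(\xi)=\sup_{h\in F_i-\theta_i}\big(\langle h,\xi\rangle-\|h\|^2/2\big)$$
is $\delta$-Lipschitz, and $EG\le\log Ee^G\le\log\mathsf S$. By Cauchy–Schwarz and Gaussian concentration,
$$\Delta(F_i)\le\big(\beta(\theta_i)\,Ee^{2G}\big)^{1/2}\le\sqrt{\beta(\theta_i)}\ \mathsf S\,(3\mathsf S)^8 .$$
Summing over $i$ proves (c). ∎

### Recovering Theorem 4.1 of [1]

Take $B=\{L>M\epsilon_*^2\}$ with $M$ an integer. Use $\mu=\sum_Z\gamma(Z)\Gamma_Z$ and the sets $\{\theta\}\cap B$. Condition (1) holds with
$$e^{-R}=w(\lambda^*)\nu_{\lambda^*}(Z^*)\,\Gamma_{Z^*}(D_\rho\le C_3\epsilon_*^2)\,e^{-C_3\epsilon_*^2}.$$
Split $B$ into the slices $l\epsilon_*^2<L\le(l+1)\epsilon_*^2$. Conditions (Z1)–(Z3) give
$$e^R\int_B\beta\,d\mu\le e^{(2C_2+C_3+C_4+C_5)\epsilon_*^2}\sum_{l\ge M}e^{-(C_0-C_5)l\epsilon_*^2}.$$
Their conclusion follows from (3) with $u=\epsilon_*^2$ and $M$ large. We only needed $C_0>C_5$, and $P^*$ need not belong to the model.

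### Continuous families without a decomposition

Let $\Lambda=\mathcal K\times[0,1]^d$ with $\mathcal K$ countable, and let $w(k,t)=\pi(k)$ for a probability distribution $\pi$. Suppose $\Pi_{k,t}$ is the law of $T_{k,t}(\Xi)$ for a random element $\Xi$. Assume that $t\mapsto p_{T_{k,t}(\Xi)}(y)$ is positive and $C^1$, and that $t\mapsto\sqrt{L(T_{k,t}(\Xi))}$ is Lipschitz. Define
$$\bar\Pi=\sum_k\pi(k)\int\Pi_{k,t}\,dt,\qquad J^2=E\Big(1+\big|\nabla_t\sqrt{L(T_{k,t})}\big|+\big|\nabla_t\log p_{T_{k,t}}(Y)\big|\Big)^{2d+2}.$$
The expectation is under the hierarchical model: $k\sim\pi$, $t$ is uniform, and $Y\sim P_{T_{k,t}(\Xi)}$.

**Corollary 2.** Suppose $\bar\Pi$ satisfies the classical conditions. That is, for each $\epsilon\ge\epsilon_*\ge1$ there are a test $\phi$ and a set $\mathcal F$ with
$$P^*\phi+\sup_{\theta\in\mathcal F,\ L(\theta)\ge C_1\epsilon^2}P_\theta(1-\phi)\le e^{-C_0\epsilon^2},\qquad\bar\Pi(\mathcal F^c)\le e^{-C_0\epsilon^2}.$$
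Then, with $C$ depending only on $C_0,C_1,\rho,d$,
$$P^*\!\int L\,d\Pi_{\hat\lambda}(\cdot\mid Y)\le C(\epsilon_*^2+R+\log J).$$

**Proof.** Cover $B=\{\sqrt L\ge\sqrt{C_1}\epsilon+1\}$ by the sets $\{T_{k,t}(\Xi):t\in[0,1]^d\}\cap B$, with $\mu$ the law of $(k,\Xi)$. Apply (b) with $\chi=\min\{1,(\sqrt L-\sqrt{C_1}\epsilon)_+\}$. By Cauchy–Schwarz, $\int\Delta\,d\mu\le C_d'Je^{-C_0\epsilon^2/2}$. Taking $u=C_0\epsilon^2/4$ in (3) gives
$$P^*\Pi_{\hat\lambda}(B\mid Y)\le e^{-C_0\epsilon^2}+e^{-(\rho-1)C_0\epsilon^2/4}+2C_d'Je^{R-C_0\epsilon^2/4}.$$
Integrate this tail bound. ∎

The case $d=0$, where (a) replaces (b), gives Theorem 3.1 of [1].

For an example with $d=1$, take $n$ observations from a density proportional to $e^\theta$ on $[0,1]$, and let $L$ be $n$ times the squared Hellinger distance to the truth. Let $T_t=\tau(t)\Xi$, where $\Xi$ is a fixed, bounded, infinite-dimensional centered Gaussian process and $\tau$ is positive, $C^1$ and strictly increasing. Both gradients are at most $2n\|\tau'\|_\infty\|\Xi\|_\infty$, so $\log J=O(\log(2+n\|\tau'\|_\infty))$. These priors are mutually singular and admit no prior decomposition.

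## 3. Heavy-tailed priors need only prior mass

From now on $Y\sim N(f,I_n)$ with $f\in\mathbb R^n$ arbitrary. The model is $P_\theta=N(X\theta,I_n)$, where $X$ has arbitrary columns $x_1,\dots,x_p$ and $p\ge3$. We take $\rho=2$, so $D_2(\theta)=\|X\theta-f\|^2$. In Sections 3–5, $c,C,C_0,C_1$ denote positive absolute constants.

Let $\zeta_1,\dots,\zeta_p$ be independent symmetric Pareto variables, with $P(|\zeta_j|>u)=u^{-\alpha}$ for $u\ge1$. We consider the following prior families.

**(H)** $\Pi_\lambda$ is the law of $(W_j(\lambda,\Xi)\zeta_j)_{j\le p}$, where $W_j\ge0$ and $\Xi$ is any random element independent of $\zeta$. For each value of $\Xi$, the class of sets
$$\{(j,u):0<u\le W_j(\lambda,\Xi)\},\qquad\lambda\in\Lambda,$$
has VC dimension at most $d$, where $d\ge1$.

A Student $t_\alpha$ variable has the form $G\zeta$ with $G\ge0$ independent of $\zeta$. This follows from the identity in law $\chi^2_\alpha=\chi^2_{\alpha+2}U^{2/\alpha}$, with $U$ uniform and independent. A horseshoe variable [15] is a Cauchy variable times an independent $|N(0,1)|$, so it has this form with $\alpha=1$. Thus (H) includes the following.

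* **Spike-and-slab priors** with a Student slab, inclusion probability $q\in[0,1]$ and slab scale $\tau\in(0,\infty)$. Here $W_j=\tau G_j1\{U_j\le q\}$. The sets are preimages of quadrants, so $d=2$.
* **The horseshoe** with global scale $\tau\in(0,\infty)$. The sets are nested, so $d=1$.
* **Hierarchical versions** of these priors with any hyperprior. Take $\Lambda$ to be a singleton and absorb the hyperparameters into $\Xi$.

For $0<\alpha<2$, put
$$K=\frac2{2-\alpha},\qquad b=1+\frac12\log\frac2\alpha .$$

**Theorem 3.** Assume (H) with $0<\alpha<2$. Let $0\le w\le1$, for example $w\equiv1$, and let $R$ satisfy (1). For every $X$, every $f$ and every $m\ge m_0:=R+d\log(2p/\alpha)$,
$$P^*\Pi_{\hat\lambda}\Big(\|X\theta-f\|^2>CK\Big(1+\frac{\log p}b\Big)m\ \Big|\ Y\Big)\le Ce^{-m}.$$
Consequently,
$$P^*\!\int\|X\theta-f\|^2\,d\Pi_{\hat\lambda}(\theta\mid Y)\le CK\Big(1+\frac{\log p}b\Big)m_0 .$$

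For sparse regression, define the oracle risk
$$\mathcal R(f)=\inf_{\vartheta\in\mathbb R^p}\Big\{\|X\vartheta-f\|^2+(1+\|\vartheta\|_0)\log p+\sum_j\log(1+|\vartheta_j|)\Big\}.$$

**Corollary 4.** Suppose $\max_j\|x_j\|\le1$ and $w\equiv1$. Then $P^*\int\|X\theta-f\|^2d\Pi_{\hat\lambda}(\theta\mid Y)$ is at most:

1. $C\gamma^{-1}\mathcal R(f)$ for the spike-and-slab prior with a $t_\alpha$ slab, where $\alpha=p^{-\gamma}$ and $0<\gamma\le1$;
2. $C\,\mathcal R(f)\log p$ for the spike-and-slab prior with a Cauchy slab, and for the horseshoe.

The marginal likelihood is maximized over the full ranges of $q$ and $\tau$. For spike-and-slab priors one may instead fix $\tau=1$. The second bound also holds for the fully Bayesian horseshoe with a standard half-Cauchy prior on $\tau$.

Suppose $f=X\theta^*$, where $\theta^*$ has $s\ge1$ nonzero entries bounded by a fixed power of $p$. Then $\mathcal R(f)\lesssim s\log p$. For $s\le p^{1-\eta}$ with fixed $\eta>0$, this is the minimax order for well-conditioned designs [16].

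Unlike the Laplace-slab bound in [1], Corollary 4 depends logarithmically on the size of the coefficients. In exchange it needs no penalty, no compatibility condition and no exact sparsity.

## 4. Heavy-tailed sums are compressible in every dictionary

For vectors $v_1,\dots,v_p$, let $P_S$ be the orthogonal projection onto $\mathrm{span}\{v_j:j\in S\}$. The following lemma is what makes the testing condition automatic.

**Lemma.** Let $0<\alpha<2$, $c_\alpha=1/(230\sqrt K)$ and $V=\sum_j\zeta_jv_j$, where the $v_j$ are arbitrary. For all integers $k\ge1$ and all $r>0$,
$$P\Big(\|V\|>r,\ \max_{|S|\le2k}\|P_SV\|\le c_\alpha r\Big)\le3e^{-bk}.$$

Compressibility of heavy-tailed sequences in an orthonormal basis is a known phenomenon [17]. Here there is no assumption on the vectors and no dependence on their number. The proof uses a sequential selection rule like that of [18], followed by orthogonal matching pursuit.

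**Proof.** Put $t=r/(14b\sqrt{Kk})$. Inspect the indices $j=1,\dots,p$ in order. Let $h_j$ be the distance from $v_j$ to the span of the previously selected vectors, and select $j$ if $|\zeta_j|h_j>t$. Let $S$ be the final selected set, and write $\delta=\max_{|T|\le2k}\|P_TV\|$.

*Step 1: many selections force a large projection.* Condition on the value of $S$. This fixes all the $h_j$ and imposes a separate constraint on each $|\zeta_j|$. The $\zeta_j$ therefore remain independent. For $j\in S$, the variable $\zeta_jh_j$ is symmetric Pareto with lower endpoint $\max(t,h_j)$, so its density is at most $\alpha/(2t)$.

Suppose $|S|\ge k$, and let $S'$ consist of its first $k$ elements. Condition also on $\zeta_j$ for $j\notin S'$. In the Gram–Schmidt basis, the affine map $(\zeta_jh_j)_{j\in S'}\mapsto P_{S'}V$ is triangular with unit diagonal. Hence $P_{S'}V$ has density at most $(\alpha/2t)^k$ on a $k$-dimensional space. The unit ball of that space has volume at most $(2\pi e/k)^{k/2}$, so
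$$P(|S|\ge k,\ \delta\le c_\alpha r)\le\Big(\frac{3\alpha c_\alpha r}{t\sqrt k}\Big)^k=\Big(\frac{42\,\alpha b}{230}\Big)^k\le e^{-bk}.\tag{4}$$
The last inequality uses $\alpha=2e^{2-2b}$, $b\le e^{b-1}$ and $84e<230$.

*Step 2: few selections force small residuals.* For every $a>0$, direct integration gives
$$E[\zeta_j^2;\,|\zeta_j|\le a]\le Ka^2P(|\zeta_j|>a).$$
Put $\eta_j=(\zeta_jh_j/t)^2\,1\{j\notin S\}\in[0,1]$. Let $E_j$ denote expectation given $\zeta_1,\dots,\zeta_{j-1}$, and let $q_j=E_j1\{j\in S\}$. Since $h_j$ is determined by these variables, $E_j\eta_j\le Kq_j$. Using $e^x\le1+2x$ on $[0,1]$,
$$E_j\exp\Big(\frac{\eta_j}{4K}-1\{j\in S\}\Big)\le1+\frac{q_j}2-(1-e^{-1})q_j\le1 .$$
Iterating and applying Markov's inequality, with $b\ge1$, gives
$$P\Big(|S|<k,\ \sum_j\eta_j>8Kbk\Big)\le e^{-bk}.\tag{5}$$

Define
$$u_j=|\zeta_j|(I-P_S)v_j,\qquad\Sigma=\sum_ju_ju_j^{\top},\qquad\sigma^2=8Kbkt^2 .$$
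We have $u_j=0$ for $j\in S$, and $\|u_j\|\le|\zeta_j|h_j$ otherwise. By (4) and (5), it remains to consider the case $|S|<k$ and $\operatorname{tr}\Sigma\le\sigma^2$. Let $Q$ be the spectral projection of $\Sigma$ onto its eigenvalues exceeding $\sigma^2/k$. Then
$$V=P_SV+QV+V_0,\qquad V_0=(I-Q)\sum_j\operatorname{sgn}(\zeta_j)u_j .\tag{6}$$

*Step 3: the small eigenvalues.* Condition on all the $|\zeta_j|$. This fixes $S$, $\Sigma$ and $Q$, and the signs remain independent and uniform. Let $\mu_i\le\sigma^2/k$ be the eigenvalues of $(I-Q)\Sigma$, and put $a=k/(2\sigma^2)$. For an independent standard Gaussian vector $g$, the inequality $\cosh x\le e^{x^2/2}$ gives
$$Ee^{a\|V_0\|^2/2}=Ee^{\sqrt a\langle g,V_0\rangle}\le\prod_i(1-a\mu_i)^{-1/2}\le e^{a\sum_i\mu_i}\le e^{k/2}.$$
Thus, except with conditional probability at most $e^{k/2-3bk/2}\le e^{-bk}$,
$$\|V_0\|^2\le6b\sigma^2<r^2/4 .\tag{7}$$

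*Step 4: the large eigenvalues.* We show deterministically that $\|QV\|\le2\delta$. We may assume $\Sigma\ne0$. Start with $T_0=S$ and write $z_i=(I-P_{T_i})V$. Obtain $T_{i+1}$ by adding an index that maximizes $\langle u_j,z_i\rangle^2/\|u_j\|^2$ among those with $u_j\neq0$. The chosen $u_j$ lies in the span indexed by $T_{i+1}$, so
$$\|z_i\|^2-\|z_{i+1}\|^2\ge\max_{j:u_j\neq 0}\frac{\langle u_j,z_i\rangle^2}{\|u_j\|^2}\ge\frac{z_i^\top\Sigma z_i}{\sigma^2}\ge\frac{\|Qz_i\|^2}k .$$
Since $|T_k|\le2k$, the left sides for $0\le i<k$ sum to at most $\|P_{T_k}V\|^2\le\delta^2$. Hence $\|Qz_i\|\le\delta$ for some $i$, and
$$\|QV\|\le\|Qz_i\|+\|P_{T_i}V\|\le2\delta .$$

By (6) and (7), $\|V\|\le3\delta+r/2$. This is less than $r$ when $\delta\le c_\alpha r$. The three exceptional events have total probability at most $3e^{-bk}$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

### Proof of Theorem 3

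**Reductions.** We use the mean $v=X\theta$ as the parameter. Projecting $Y$ onto $\mathrm{span}(f,x_1,\dots,x_p)$ changes no likelihood ratio, and the discarded component only randomizes $\hat\lambda$. So we may assume $1\le n\le p+1$. Absorbing $\|x_j\|$ into $W_j$, we may assume that the columns are unit vectors. This does not increase the VC dimension. Finally, two points with the same index $j$ cannot be shattered, so we may assume $d\le p$.

Note that $R\ge0$ and $m\ge\max(b,\log p)$. For a large absolute constant $C_0$, set
$$\varrho=C_0(p+m),\qquad H=\lceil4\varrho^2/\alpha\rceil .$$

**Rounding the scales.** Round each $W_j(\lambda,\Xi)$ down to the grid
$$\{0\}\cup\{e^{i/p}:i\in\mathbb Z,\ |i|\le pH\},$$
and call the result $a_j$. Let $\mathcal A(\Xi)$ be the set of vectors $a$ obtained as $\lambda$ varies.

Sauer's lemma says that a class of VC dimension at most $d$ has at most $(N+1)^d$ traces on $N$ points. Here $N=p(2pH+1)$. Since $d\log m\le m+d\log d\le2m$, it follows that
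$$|\mathcal A(\Xi)|\le e^{C_1m}.\tag{8}$$
Write $V_a=\sum_ja_j\zeta_jx_j$.

**The test.** Put $k=\lceil(C_1+3)m/b\rceil$. Let $\|z\|_*$ be the largest norm of the projection of $z$ onto $\mathrm{span}(f,x_j:j\in S)$, over $|S|\le2k$. This is a seminorm bounded by $\|z\|$. Set
$$\kappa=\sqrt{2k+1}+\sqrt{4k\log(p+1)+4bk}.$$
A union bound over at most $(p+1)^{2k}$ subspaces gives $P(\|\xi\|_*>\kappa)\le e^{-2bk}$. Define
$$\phi=1\{\|Y-f\|_*>\kappa\ \text{ or }\ \|Y-f\|>\varrho/2\}.$$
Gaussian concentration and the triangle inequality give $P^*\phi\le2e^{-m}$ and, for $l\ge1$,
$$\beta(v)\le e^{-2bk}\ \text{ if }\|v-f\|_*>2\kappa,\qquad\beta(v)\le e^{-l^2\varrho^2/32}\ \text{ if }\|v-f\|>l\varrho .\tag{9}$$

Let $r=3\kappa/c_\alpha$ and $B=\{v:\|v-f\|>3r\}$. Since $k\le Cm/b$, we have $9r^2\le CK(1+b^{-1}\log p)m$. It therefore suffices to bound the posterior mass of $B$.

**The cover.** Use the intersections with $B$ of the following sets.

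1. The shells $\{l\varrho<\|v-f\|\le(l+1)\varrho\}$, $l\ge1$, each with mass $1$.
2. The ball $\{\|v-f\|\le\varrho\}$, with mass $e^{-\varrho^2}$.
3. The closed balls of radius $1/n$ centered at $V_a$. Their measure is $e^2$ times the law of $(\Xi,\zeta)$, times counting measure on $a\in\mathcal A(\Xi)$.

We verify (2). It is trivial if $A$ is empty or meets a shell. So let $A$ be a nonempty subset of the ball in item 2. Fix $\lambda$, condition on $\Xi$, and put $V=\sum_jW_j\zeta_jx_j$.

Suppose first that some $W_j\ge e^H$. The density of $W_j\zeta_j$ is at most $\alpha e^{-H}/2$. Conditioning on the other coordinates gives $P(V\in A)\le\alpha\varrho e^{-H}\le e^{-\varrho^2}$.

Otherwise let $V'=\sum_{j:a_j>0}W_j\zeta_jx_j$. The omitted scales are below $e^{-H}$, so
$$P(\|V-V'\|>1/n)\le p\,P\big(|\zeta_1|>e^H/(np)\big)\le p(np)^2e^{-\alpha H}\le e^{-\varrho^2}.$$
For a retained coordinate, $a_j\le W_j\le e^{1/p}a_j$. The density of $W_j\zeta_j$ is then at most $e^{\alpha/p}$ times that of $a_j\zeta_j$. Hence the law of $V'$ is at most $e^2$ times the law of $V_a$, and
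$$P(V\in A)\le e^{-\varrho^2}+e^2P\big(\text{the ball of radius }1/n\text{ about }V_a\text{ meets }A\big).$$
Integrating over $\Xi$ and using $w\le1$ proves (2).

**The cost of the cover.** If $F$ lies in a ball of radius $u$, comparison with a cube gives
$$\mathrm{Sh}(F)\le(1+2u/\sqrt{2\pi})^n\le e^{nu}.$$
By Theorem 1(c) and (9), the sets in items 1 and 2 contribute to $\int\Delta\,d\mu$ at most
$$3^{10}\sum_{l\ge1}e^{20nl\varrho-l^2\varrho^2/64}+3^{10}e^{10n\varrho-\varrho^2}\le Ce^{-3m},$$
provided $C_0$ is large.

Now consider a set $F$ from item 3. It satisfies $\Delta(F)\le(3e)^{10}\sup_F\sqrt\beta$. If $\|V_a-f\|\le2r$, then $F$ is empty. If $\|V_a-f\|_*>3\kappa$, then $\sup_F\sqrt\beta\le e^{-bk}$ by (9). The remaining case is
$$\|V_a-f\|>2r,\qquad\|V_a-f\|_*\le c_\alpha r.\tag{10}$$

Fix $\Xi$ and $a$. Let $P_f$ be the projection onto the span of $f$. Put $v_j=a_j(I-P_f)x_j$ and
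$$\tilde V=\sum_j\zeta_jv_j=(I-P_f)(V_a-f).$$
Under (10), $\|\tilde V\|>2r-c_\alpha r>r$. The span of $\{v_j:j\in S\}$ is orthogonal to $f$ and lies in $\mathrm{span}(f,x_j:j\in S)$. Thus $\|P_S\tilde V\|\le c_\alpha r$ for all $|S|\le2k$. By the Lemma, (10) has probability at most $3e^{-bk}$.

By (8), item 3 therefore contributes at most $Ce^{C_1m-bk}\le Ce^{-3m}$. Apply (3) with $u=m$ and $R\le m$ to obtain the tail bound. Integrating it over $m\ge m_0$ gives the bound in expectation. ∎

### Proof of Corollary 4

By Theorem 3 it suffices to verify (1) with $R=C\mathcal R(f)$. We claim that each family contains a prior with i.i.d. coordinates whose common law

* gives mass at least $1-1/p$ to $[-1/p,1/p]$, and
* dominates the measure $cp^{-2}(1+|u|)^{-2}du$.

For spike-and-slab priors, take $q=1/p$ and $\tau=1$. For $1/p\le\alpha\le1$, the slab density is
$$\frac{\Gamma((\alpha+1)/2)}{\sqrt\pi\,\Gamma(\alpha/2)}\,\alpha^{\alpha/2}(\alpha+u^2)^{-(\alpha+1)/2}\ge\frac{c\alpha}{1+u^2}.$$

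For the horseshoe, take any $\tau\in[p^{-2}/2,p^{-2}]$. Conditioning on its Gaussian factor $Z$ gives $P(|\theta_j|>1/p)\le\tau p$. The density is
$$E\frac{\tau|Z|}{\pi(\tau^2Z^2+u^2)}\ge\frac{c\tau}{1+u^2}.$$
This proves the claim.

For any $\vartheta$, the event $\|\theta-\vartheta\|_\infty\le1/p$ now has prior probability at least
$$\frac14\prod_{j:\vartheta_j\ne0}cp^{-3}(1+|\vartheta_j|)^{-2}.$$
On this event $\|X\theta-f\|^2\le2\|X\vartheta-f\|^2+2$, which proves (1). For the hierarchical horseshoe, the stated interval of $\tau$ has half-Cauchy probability at least $cp^{-2}$. This adds only $C\log p$ to $R$. ∎

## 6. Sharpness

**Theorem 5.**

**(a)** Consider the spike-and-slab prior with a standard Cauchy slab and the unpenalized MMLE $\hat q\in[0,1]$. Let $p\to\infty$ and $1\le s\le\sqrt p$. There are designs with unit columns, and $s$-sparse vectors $\theta^*$ with $\|\theta^*\|_\infty=O(\sqrt{\log p})$, such that for $f=X\theta^*$ and an absolute constant $c>0$,
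$$P^*\Pi_{\hat q}\big(\|X(\theta-\theta^*)\|^2\ge c\,s\log^2p\ \big|\ Y\big)\to1 .$$

**(b)** For every $\alpha>2$ there is $\gamma>0$ with the following property. For $X=I_p$ and $f=0$, some single prior of the form (H) satisfies (1) with $R=\log2$, yet its posterior mass on $\{\|\theta\|^2\ge p^\gamma\}$ tends to $1/2$ in probability.

**Proof of (a).** The signal will have both a sparse and a denser representation. The denser one pushes $\hat q$ up, and the posterior then activates too many noise variables.

*Construction.* Let $Z$ be standard normal and $\mathsf C$ an independent standard Cauchy variable. Put
$$h(y)=Ee^{\mathsf Cy-\mathsf C^2/2}\le e^{y^2/2}.$$
The function $\log h$ is convex and tends to infinity. We can therefore fix $A$, and then $\delta\in(0,1/2)$, such that
$$E\log h(A+Z)\ge10,\qquad E\log\big(1+\delta e^{(A+Z)^2/2}\big)\le\tfrac12 .$$
Define
$$\ell=\Big\lfloor\frac{\log p}{3\log(1/\delta)}\Big\rfloor,\quad m=s\ell,\quad T=\sqrt{\tfrac13\log p},\quad D=\Big\lfloor\frac p{mT}\Big\rfloor,\quad N=p-mD-s .$$
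For large $p$,
$$D\ge p^{1/3},\qquad1/D\le\delta^\ell,\qquad e^{T^2/2}\le\sqrt D,\qquad mT/2\le N/D\le2mT .$$

Work in $\mathbb R^m\oplus\mathbb R^N$, and divide the first $m$ coordinates into $s$ blocks of size $\ell$. The columns of $X$ are:

* the $s$ normalized block indicators;
* $D$ copies of each coordinate vector of $\mathbb R^m$;
* the $N$ coordinate vectors of $\mathbb R^N$.

Let $\theta^*$ equal $A\sqrt\ell$ on the block indicators and zero elsewhere. The first $m$ observations are then $N(A,1)$, and the others are $N(0,1)$.

The marginal likelihood ratio against $N(0,I)$ factors as $\mathcal L_1(q)\mathcal L_0(q)$, corresponding to $\mathbb R^m$ and $\mathbb R^N$. Put $q_1=1/D$ and $q_0=\delta/D$. We show that each of the following holds with probability tending to one:
$$\mathcal L_1(q_1)\ge e^{7m},\qquad\sup_{q\le q_0}\mathcal L_1(q)\le e^{2m},\qquad\mathcal L_0(q_1)\ge e^{-3m},\qquad\sup_{q\le q_1}\mathcal L_0(q)\le e^m.\tag{11}$$

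*First bound.* Keep only the configurations in which no block indicator is active and exactly one copy of each coordinate vector is active. This gives
$$\mathcal L_1(q_1)\ge(1-q_1)^s\prod_{i\le m}e^{-1}h(Y_i)\ge e^{-2m}\prod_{i\le m}h(Y_i).$$
Apply the law of large numbers.

*Second bound.* Let $q\le q_0$. Split according to whether a block's indicator is active. That block's factor in $\mathcal L_1(q)$ is at most
$$\prod_i\big(1+Dqe^{Y_i^2/2}\big)+q\prod_ie^{Y_i^2/2}\le2\prod_i\big(1+\delta e^{Y_i^2/2}\big),$$
where the products run over the block and we used $q\le\delta^\ell$. Multiply over the blocks and apply the law of large numbers.

*Third bound.* Let $x=q_1(h(Z)-1)$. Then $Ex=0$ and $x\ge-1/2$, so
$$E\frac1{1+x}-1=E\frac{x^2}{1+x}\le2E[x^2;|Z|\le T]+E[|x|;|Z|>T].$$
The first term on the right is at most $2q_1^2(1+e^{T^2/2})=o(q_1/T)$. The second is at most
$$q_1\big\{P(|Z|>T)+P(|Z+\mathsf C|>T)\big\}=(2/\pi+o(1))\,q_1/T .$$
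Thus $E\,\mathcal L_0(q_1)^{-1}\le e^{Nq_1/T}\le e^{2m}$ for large $p$. Apply Markov's inequality.

*Fourth bound.* Expand $\mathcal L_0$ over supports and use $Eh(Z)=1$:
$$E\sup_{q\le q_1}\mathcal L_0(q)\le\sum_{k=0}^N\binom Nk\sup_{q\le q_1}q^k(1-q)^{N-k}\le Nq_1+2 .$$
Indeed, each term is at most one, and the terms with $k>Nq_1$ are maximized at $q_1$, so they sum to at most one. Since $(2mT+2)e^{-m}\to0$, Markov's inequality completes the proof of (11).

*Conclusion.* By (11), $\hat q>q_0$ with probability tending to one. Given $Y$ and $q$, the last $N$ coefficients are independent under the posterior, with
$$\Pi_q(|\theta_j|\ge T/4\mid Y)=\frac{q\,E_{\mathsf C}[e^{\mathsf CY_j-\mathsf C^2/2};\,|\mathsf C|\ge T/4]}{1-q+qh(Y_j)},$$
where $Y_j$ is the corresponding observation. This probability increases with $q$. At $q=q_0$ the denominator is at most $2$ when $|Y_j|\le T$, so the probability has expectation at least
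$$\tfrac12q_0\,P\big(|\mathsf C|\ge T/4,\ |\mathsf C+Z|\le T\big)\ge c\,q_0/T .$$

Draw $Y\sim P^*$ and then $\theta\sim\Pi_{q_0}(\cdot\mid Y)$. The number of these coefficients with $|\theta_j|\ge T/4$ is binomial, with mean at least $c\delta m/2\to\infty$. It therefore exceeds $c\delta m/4$ with probability tending to one. By monotonicity in $q$, the same holds at $\hat q$. Each such coefficient adds at least $T^2/16$ to the prediction loss, and $mT^2\asymp s\log^2p$. ∎

**Proof of (b).** Choose $a$ with $1/\min(\alpha,4)<a<1/2$, and set $\tau=p^{-a}$. Let the prior be the equal mixture of the point mass at zero and the law of $\tau\zeta$. Then (1) holds with $w=1$ and $R=\log2$.

The event $\max_j|\tau\zeta_j|\le1$ has probability at least $1-p\tau^\alpha\to1$. Let $u,u'$ be independent copies of $\tau\zeta_1$ conditioned on $|\tau\zeta_1|\le1$. Conditional on that event, the chi-square divergence of the law of $\tau\zeta+\xi$ from $N(0,I_p)$ is
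$$(E\cosh(uu'))^p-1\le\big(1+\tau^4(E\zeta_1^2)^2\big)^p-1\to0 .$$
The unconditional laws thus merge in total variation, so the Bayes factor between the two components tends to one in probability. On the second component, $\|\theta\|^2\ge p\tau^2=p^{1-2a}$. Take $\gamma=1-2a$. ∎

The boundary case $\alpha=2$, and a matching lower bound for the horseshoe, are not settled here.
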